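\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\sH}{\mathsf H}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathscr B}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\noindent{\large\bf A short proof of the correspondence between moment problems and POVMs for $*$-algebras}

\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

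\begin{abstract}
Let $a$ be a Hermitian element of a unital $*$-algebra with a state $\omega$. Drago and Moretti proved that the consistent families of measures solving the moment problems of $a$ in the deformed states $\omega(b^*\cdot b)$ correspond bijectively to the positive operator-valued measures (POVMs) decomposing the GNS operator $\pi_\omega(a)$. They also proved that there is exactly one such family if and only if $\overline{\pi_\omega(a)}$ is maximally symmetric. Their argument rests on Naimark's dilation theorem and on his theory of generalized extensions and spectral functions. We give a short self-contained proof of the complete statement, in which those results are replaced by the equality case of a Cauchy--Schwarz inequality and by the spectral theorem for one explicit $2\times2$ operator matrix.
\end{abstract}

\tableofcontents

\section{Introduction}

In algebraic quantum theory an observable is a Hermitian element $a$ of a unital $*$-algebra $\gA$, and the number $\omega(a)$ assigned to it by a state is read as an {\em expectation value}. For a $C^*$-algebra, the underlying probability distribution comes from the spectral measure of the GNS operator $\pi_\omega(a)$. For a general $*$-algebra, such as those of quantum field theory, $\pi_\omega(a)$ is only symmetric, and many measures may have the moments $\omega(a^n)$.

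Drago and Moretti \cite{DM} reduce this ambiguity by choosing a measure for every deformed state $\omega_b=\omega(b^*\cdot b)$, subject to a consistency condition in $b$. Their main theorem \cite[Thm.~33]{DM} says that such a family comes from a POVM decomposing $\pi_\omega(a)$, and that the decomposing POVM is unique exactly when $\overline{\pi_\omega(a)}$ is maximally symmetric. A converse and a corollary \cite[Thm.~31, Cor.~35]{DM} complete the correspondence.

Much of that proof lies in the results it quotes \cite{N1,N2,AG}. These are Naimark's dilation theorem, the existence of generalized selfadjoint extensions and of those of the second kind, the description of all spectral functions by such extensions, and the uniqueness theorem for spectral functions. The goal of this work is to prove all three statements without quoting any of these results. Two observations do the work.

First, if a POVM $Q$ has the same first two moments as a symmetric operator $A$, then a certain contraction preserves the norm of the function $\lambda$. This forces
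\[
d\ip{\varphi}{Q(\cdot)A\psi}=\lambda\,d\ip{\varphi}{Q(\cdot)\psi}\,.
\]
Iterating this identity gives all higher moments, and it also gives uniqueness of $Q$ in the maximally symmetric case.

Second, for a closed symmetric operator $S$, compress the spectral measure of
$\left(\begin{smallmatrix}0&S\\ S^\dagger&0\end{smallmatrix}\right)$
to the diagonal of $\sH\oplus\sH$. The result is a POVM whose vectors of finite second moment are {\em exactly} those of $D(S)$. Different closed symmetric extensions of $A$ therefore give different POVMs. Existence, non-uniqueness and the formula for the domain all follow at once.

The ingredients have a history. The closest earlier work on families of measures is by Szafraniec \cite{Sz92,Sz07}. For polynomial algebras he passes from the parallelogram law to a POVM, and shows by a Naimark dilation that moments up to order two suffice. The first observation is a dilation-free form of the known zero-variance argument \cite{AG,KdM,KLY}, analogous to Choi's argument for multiplicative domains \cite{Choi}. The estimate behind it is standard for operator integrals \cite{LMY}. The operator matrix is a device of Nelson, used for other purposes in \cite{GS}. In rotated coordinates it extends $S\oplus(-S)$, the classical doubling of Naimark's theory. Our uniqueness argument is a Cayley-transform version of the usual one by generalized resolvents. Finally, two elementary facts due to von Neumann \cite{vN} and to Jordan and von Neumann \cite{JvN} are used and reproved. What we contribute is the short route obtained by combining these ideas.

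\paragraph{Structure of this work.}
Section \ref{sec:povm} develops what is needed about POVMs and symmetric operators. Section \ref{sec:main} states and proves the theorems of Drago and Moretti. Section \ref{sec:concl} compares the two proofs. Appendix \ref{app} proves the two classical facts.

\paragraph{Notation and conventions.}
Scalar products are antilinear on the left. Symmetric operators are densely defined; $A^\dagger$ is the adjoint of $A$ and $\overline A=A^{\dagger\dagger}$ its closure. A symmetric operator is {\bf maximally symmetric} if it has no proper symmetric extension in the same space. Integrals are over $\bR$ unless otherwise indicated, and $\lambda$ also denotes the identity function on $\bR$. An identity $d\nu=f\,d\rho$ between complex measures includes the assertion that $f$ is $|\rho|$-integrable.

A {\bf POVM} in $\sH$ is a map $Q:\cB(\bR)\to\gB(\sH)$ from Borel sets to positive bounded operators such that $Q(\bR)=I$ and each $Q_{\varphi,\psi}:=\ip{\varphi}{Q(\cdot)\psi}$ is a complex measure. Thus our POVMs are always normalized. A {\bf PVM} is a POVM whose values are projections. We write
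\[
Q_\psi:=Q_{\psi,\psi}\,,\qquad D_2(Q):=\Big\{\psi\in\sH\ \Big|\ \int\lambda^2\,dQ_\psi<\infty\Big\}\,.
\]
We use the {\em spectral theorem} in the following form \cite[Chs.~4--5]{Sch}: selfadjoint operators $B$ correspond bijectively to PVMs $P$, in such a way that $D(B)=D_2(P)$ and
\[
\ip{\eta}{B\xi}=\int\lambda\,dP_{\eta,\xi}\,,\qquad \|B\xi\|^2=\int\lambda^2\,dP_\xi
\]
for $\xi\in D(B)$ and every $\eta$. We also use Riesz' representation of bounded forms, and the fact that a finite measure on the circle is determined by its Fourier coefficients.

\section{Decomposition of symmetric operators by POVMs}\label{sec:povm}

\begin{definition}
A POVM $Q$ {\bf decomposes} a symmetric operator $A$ in $\sH$ if
\begin{equation}\label{dec}
\ip{\varphi}{A\psi}=\int\lambda\,dQ_{\varphi,\psi}\,,\qquad \|A\psi\|^2=\int\lambda^2\,dQ_\psi
\qquad\forall\varphi\in\sH,\ \psi\in D(A)\,.
\end{equation}
In particular, $D(A)\subset D_2(Q)$ in this case.\hfill$\blacksquare$
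\end{definition}

\subsection{From two moments to multiplication by $\lambda$}

Let $Q$ be a POVM and $\psi\in\sH$. For a simple function $g=\sum_jc_j\chi_{E_j}$ with disjoint $E_j$, put $W_\psi g:=\sum_jc_jQ(E_j)\psi$. Two applications of the Cauchy--Schwarz inequality give
\[
|\ip{\varphi}{W_\psi g}|\le\sum_j|c_j|\,Q_\varphi(E_j)^{1/2}Q_\psi(E_j)^{1/2}\le\|\varphi\|\,\|g\|_{L^2(Q_\psi)}\,.
\]
So $W_\psi$ extends to a linear contraction $L^2(Q_\psi)\to\sH$. Since $Q_{\varphi,\psi}(E)=\ip{W_\psi^\dagger\varphi}{\chi_E}$, we have
\begin{equation}\label{W}
dQ_{\varphi,\psi}=\overline{W_\psi^\dagger\varphi}\;dQ_\psi\,,\qquad\text{hence}\qquad
\int g\,dQ_{\varphi,\psi}=\ip{\varphi}{W_\psi g}\quad\forall g\in L^2(Q_\psi)\,,
\end{equation}
and the integral converges absolutely.

\begin{lemma}\label{mult}
Let $A$ be a symmetric operator and $Q$ a POVM in $\sH$ such that
\begin{equation}\label{two}
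\int\lambda\,dQ_\psi=\ip{\psi}{A\psi}\,,\qquad\int\lambda^2\,dQ_\psi=\|A\psi\|^2\qquad\forall\psi\in D(A)\,.
\end{equation}
Then $Q$ decomposes $A$, and
\begin{equation}\label{key}
dQ_{\varphi,A\psi}=\lambda\,dQ_{\varphi,\psi}\qquad\forall\varphi,\psi\in D(A)\,.
\end{equation}
In particular, \eqref{key} holds for every POVM decomposing $A$.
\end{lemma}

\begin{proof}
For $\psi\in D(A)$ we have $\lambda\in L^2(Q_\psi)$. Polarizing the first identity in \eqref{two} and using \eqref{W}, we get $\ip{\varphi}{A\psi}=\ip{\varphi}{W_\psi\lambda}$ for $\varphi\in D(A)$. By density $W_\psi\lambda=A\psi$, and now \eqref{W} gives \eqref{dec}.

The second identity in \eqref{two} says that the contraction $W:=W_\psi$ preserves the norm of $\lambda$. Therefore
\[
\|W^\dagger W\lambda-\lambda\|^2=\|W^\dagger W\lambda\|^2-2\|W\lambda\|^2+\|\lambda\|^2\le\|\lambda\|^2-\|W\lambda\|^2=0\,,
\]
that is, $W^\dagger A\psi=\lambda$. By \eqref{W}, $dQ_{A\psi,\psi}=\lambda\,dQ_\psi$. The complex conjugate of this identity is \eqref{key} for $\varphi=\psi$, and polarization gives the general case.
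\end{proof}

\subsection{A POVM that determines the domain}

\begin{lemma}\label{double}
Every closed symmetric operator $S$ in $\sH$ is decomposed by a POVM $Q^S$ with $D_2(Q^S)=D(S)$.
\end{lemma}

\begin{proof}
In $\sH\oplus\sH$ define
\[
B(x,y):=(Sy,S^\dagger x)\,,\qquad D(B):=D(S^\dagger)\oplus D(S)\,.
\]
The functional $(x,y)\mapsto\ip{x'}{Sy}+\ip{y'}{S^\dagger x}$ is bounded on $D(B)$ exactly when $x'\in D(S^\dagger)$ and $y'\in D(S^{\dagger\dagger})=D(S)$, and it is then represented by $B(x',y')$. So $B$ is selfadjoint. Let $P$ be its PVM, and set
\[
J\psi:=2^{-1/2}(\psi,\psi)\,,\qquad Q^S(E):=J^\dagger P(E)J\,.
\]
As $J$ is an isometry, $Q^S$ is a POVM, with $Q^S_{\varphi,\psi}=P_{J\varphi,J\psi}$. Since $S\subset S^\dagger$, we have $J\psi\in D(B)$ if and only if $\psi\in D(S)$, and then $BJ\psi=JS\psi$. The spectral theorem for $B$ now gives both $D_2(Q^S)=D(S)$ and \eqref{dec} for $S$.
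\end{proof}

\subsection{Uniqueness and maximal symmetry}

We need one half of von Neumann's criterion. Its proof is in Appendix \ref{app}.

\begin{proposition}\label{vN}
If $A$ is symmetric and $\overline A$ is maximally symmetric, then $\Ran(A+iI)$ or $\Ran(A-iI)$ is dense.
\end{proposition}

\begin{theorem}\label{unique}
The following facts hold for a symmetric operator $A$ in $\sH$.
\begin{itemize}
\item[{\bf (a)}] Some POVM decomposes $A$. It is unique if and only if $\overline A$ is maximally symmetric.
\item[{\bf (b)}] In that case the unique POVM $Q$ satisfies $D_2(Q)=D(\overline A)$. It is a PVM if and only if $\overline A$ is selfadjoint, and then it is the PVM of $\overline A$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) For every closed symmetric $S\supset A$, the POVM $Q^S$ decomposes $A$. Taking $S=\overline A$ proves existence. If the decomposing POVM is unique, then $D(S)=D_2(Q^S)=D_2(Q^{\overline A})=D(\overline A)$ for all such $S$. Every symmetric extension of $\overline A$ has a symmetric closure, so $\overline A$ is maximally symmetric.

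Conversely, let $\overline A$ be maximally symmetric and let $Q$ decompose $A$. Put $u(\lambda):=(\lambda-i)/(\lambda+i)$. For $n\in\mathbb Z$ define $T_n$ by $\ip{\varphi}{T_n\psi}=\int u^n\,dQ_{\varphi,\psi}$. By \eqref{W} and $|u|=1$ these operators are bounded, with $T_0=I$ and $T_{-n}=T_n^\dagger$. Since $u^{n+1}(\lambda+i)=u^n(\lambda-i)$, identity \eqref{key} and the density of $D(A)$ give
\[
T_{n+1}(A+iI)\psi=T_n(A-iI)\psi\qquad\forall\psi\in D(A)\,.
\]
If $\Ran(A+iI)$ is dense, this determines $T_1,T_2,\dots$ recursively from $A$. If $\Ran(A-iI)$ is dense, it determines $T_{-1},T_{-2},\dots$. By Proposition \ref{vN} and $T_{-n}=T_n^\dagger$, all $T_n$ are determined by $A$. The numbers $\ip{\psi}{T_n\psi}$ are the Fourier coefficients of the image of $Q_\psi$ under $u$, and $u$ is a homeomorphism of $\bR$ onto the circle minus a point. So $A$ determines every $Q_\psi$, and hence $Q$.

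(b) By uniqueness $Q=Q^{\overline A}$, whence $D_2(Q)=D(\overline A)$. If $\overline A$ is selfadjoint, its PVM decomposes $A$ and so equals $Q$. If $Q$ is a PVM, its selfadjoint operator extends $A$ by \eqref{dec}. That operator then extends $\overline A$, and equals it by maximality.
\end{proof}

\section{The moment problem in a GNS representation}\label{sec:main}

\subsection{Deformed states and consistent families of measures}

Fix a unital $*$-algebra $\gA$ with unit $\mathbb I$, an element $a=a^*\in\gA$, and a {\bf non-normalized state} $\omega$, that is, a positive linear functional with $\omega(\mathbb I)\ne0$. Let $(\sH_\omega,\cD_\omega,\pi_\omega,\psi_\omega)$ be its GNS quadruple. The linear map $b\mapsto\psi_b:=\pi_\omega(b)\psi_\omega$ has dense range $\cD_\omega$, and $\pi_\omega(a)$ is a symmetric operator with invariant domain $\cD_\omega$.

The {\bf deformation} of $\omega$ by $b\in\gA$ is
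\[
\omega_b(c):=\omega(b^*cb)=\ip{\psi_b}{\pi_\omega(c)\psi_b}\,.
\]
Its GNS quadruple consists of $\cD_{\omega_b}=\pi_\omega(\gA)\psi_b\subset\cD_\omega$, the closure $\sH_{\omega_b}$ of this space, the restriction $\pi_{\omega_b}$ of $\pi_\omega$ to $\cD_{\omega_b}$, and the vector $\psi_b$. The singular case $\psi_b=0$ is allowed.

\begin{definition}
A family $\{\mu_b\}_{b\in\gA}$ of finite positive Borel measures on $\bR$ is {\bf consistent} if, for all $b,c\in\gA$, $z\in\bC$ and $E\in\cB(\bR)$,
\begin{equation}\label{cons}
\mu_{b+c}+\mu_{b-c}=2\mu_b+2\mu_c\,,\qquad\mu_{zb}=|z|^2\mu_b\,,\qquad\lim_{\bR\ni t\to0}\mu_{b+tc}(E)=\mu_b(E)\,.
\end{equation}
It {\bf solves the moment problem} for $(a,\omega)$ if
\begin{equation}\label{mom}
\int\lambda^n\,d\mu_b=\omega_b(a^n)\qquad\forall b\in\gA,\ n=0,1,2,\dots
\end{equation}
The measure $\mu_b$ is written $\mu^{(a)}_{\omega_b}$ in \cite{DM}.\hfill$\blacksquare$
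\end{definition}

\subsection{The correspondence with POVMs}

We begin with the passage from POVMs to families, which is \cite[Thm.~31]{DM}.

\begin{theorem}\label{converse}
If a POVM $Q$ decomposes $\pi_\omega(a)$, then the family $\mu_b:=Q_{\psi_b}$ is consistent and solves the moment problem for $(a,\omega)$.
\end{theorem}

\begin{proof}
The map $b\mapsto\ip{\psi_b}{Q(E)\psi_b}$ is the diagonal of a sesquilinear form, so \eqref{cons} holds. Write $A=\pi_\omega(a)$. As $\cD_\omega$ is invariant, \eqref{key} can be iterated to give $dQ_{\psi_b,A^n\psi_b}=\lambda^n\,d\mu_b$. Evaluating both sides on $\bR$ gives \eqref{mom}.
\end{proof}

The opposite direction uses a bounded form of the Jordan--von Neumann theorem, also proved in Appendix \ref{app}.

\begin{proposition}\label{JvN}
Let $q:\gA\to\bR$ satisfy, for all $b,c\in\gA$,
\[
q(b+c)+q(b-c)=2q(b)+2q(c)\,,\qquad q(ib)=q(b)\,,\qquad 0\le q(b)\le\|\psi_b\|^2\,.
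\]
Then there is a unique $T\in\gB(\sH_\omega)$ with $q(b)=\ip{\psi_b}{T\psi_b}$ for all $b$, and $0\le T\le I$.
\end{proposition}

We can now prove the main theorem \cite[Thm.~33]{DM}.

\begin{theorem}\label{main}
Let $\{\mu_b\}_{b\in\gA}$ be a consistent family solving the moment problem for $(a,\omega)$. The following facts hold.
\begin{itemize}
\item[{\bf (a)}] Exactly one POVM $Q$ in $\sH_\omega$ satisfies $\mu_b(E)=\ip{\psi_b}{Q(E)\psi_b}$ for all $b\in\gA$ and $E\in\cB(\bR)$.
\item[{\bf (b)}] $Q$ decomposes $\pi_\omega(a)$. In particular $\cD_\omega\subset D_2(Q)$.
\item[{\bf (c)}] $Q$ is the only POVM decomposing $\pi_\omega(a)$ if and only if $\overline{\pi_\omega(a)}$ is maximally symmetric. When this holds, $D(\overline{\pi_\omega(a)})=D_2(Q)$; moreover $Q$ is a PVM if and only if $\overline{\pi_\omega(a)}$ is selfadjoint, and then it is the PVM of that operator.
\item[{\bf (d)}] For $b\in\gA$, let $P_b$ be the orthogonal projection of $\sH_\omega$ onto $\sH_{\omega_b}$. Then $Q^{(b)}(E):=P_bQ(E)|_{\sH_{\omega_b}}$ is a POVM in $\sH_{\omega_b}$, it satisfies $\ip{\psi_b}{Q^{(b)}(E)\psi_b}=\mu_b(E)$, and it decomposes $\pi_{\omega_b}(a)$.
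\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $\mu_b(E)\le\mu_b(\bR)=\|\psi_b\|^2$, Proposition \ref{JvN} applies to $q(b)=\mu_b(E)$. It gives a unique $Q(E)$ with the required property, and $0\le Q(E)\le I=Q(\bR)$. For $\psi\in\sH_\omega$,
\[
\sup_E\big|\ip{\psi}{Q(E)\psi}-\mu_b(E)\big|\le(\|\psi\|+\|\psi_b\|)\,\|\psi-\psi_b\|\,.
\]
So $Q_\psi$ is a uniform limit of finite measures, and hence a measure. By polarization every $Q_{\varphi,\psi}$ is a complex measure.

(b) The cases $n=1,2$ of \eqref{mom} are the hypotheses \eqref{two} of Lemma \ref{mult} for $A=\pi_\omega(a)$.

(c) This follows from (b) and Theorem \ref{unique}.

(d) For $\varphi,\psi\in\sH_{\omega_b}$ we have $Q^{(b)}_{\varphi,\psi}=Q_{\varphi,\psi}$. Since $\psi_b\in\sH_{\omega_b}$ and $\pi_{\omega_b}(a)\subset\pi_\omega(a)$, the three assertions are restrictions of (a) and (b).
\end{proof}

\begin{corollary}
The formula $\mu_b=Q_{\psi_b}$ defines a bijection between the POVMs decomposing $\pi_\omega(a)$ and the consistent families solving the moment problem for $(a,\omega)$. Such a family always exists, and it is unique if and only if $\overline{\pi_\omega(a)}$ is maximally symmetric.
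\end{corollary}

\begin{proof}
Theorem \ref{converse} and Theorem \ref{main}(a),(b) give the bijection. Theorem \ref{unique}(a) gives the rest.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} uses only the parallelogram law, the identity $\mu_{ib}=\mu_b$, and \eqref{mom} for $n=0,1,2$. By Theorem \ref{converse}, these imply the rest of \eqref{cons} and \eqref{mom}. In particular the continuity condition in \eqref{cons} is redundant. That $\mu_b$ depends only on $\psi_b$ is also a conclusion and was not assumed.\hfill$\blacksquare$
\end{remark}

\begin{example}
Take $S=-i\,d/dt$ with domain $H^1_0(0,\infty)$, a maximally symmetric operator which is not selfadjoint. Send a pair $(x,y)$ to the function on $\bR$ equal to $2^{-1/2}(x+y)(t)$ for $t>0$ and to $2^{-1/2}(x-y)(-t)$ for $t<0$. This unitary map turns the condition $y(0)=0$ into continuity at the origin. It turns the operator $B$ of Lemma \ref{double} into the momentum on the line, and $J$ into extension by zero. So $Q^S$ is the momentum PVM compressed to the half-line, as in \cite[Ex.~36]{DM}.\hfill$\blacksquare$
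\end{example}

\section{Conclusions and open problems}\label{sec:concl}

\subsection{Summary}
The table shows what takes the place of each tool used in \cite{DM}.

\begin{center}\small
\begin{tabular}{p{0.50\textwidth}|p{0.40\textwidth}}
Used in \cite{DM} & Used here\\ \hline
Naimark's dilation theorem, and the description of all decomposing POVMs by generalized extensions & The contraction $W_\psi$ (Lemma \ref{mult})\\[4pt]
Existence of generalized selfadjoint extensions, including those of the second kind & One explicit matrix (Lemma \ref{double})\\[4pt]
Naimark's uniqueness theorem, quoted from \cite{AG} & Comparison of domains and one recursion (Theorem \ref{unique})
\end{tabular}
\end{center}

\subsection{Open issues}
Two questions raised in \cite{DM} are not addressed here: how to select a POVM when $\overline{\pi_\omega(a)}$ is not maximally symmetric, and how to treat several commuting observables jointly. For the first, Lemma \ref{double} provides a choice $Q^{\overline{\pi_\omega(a)}}$ that depends on no further data, but we make no claim that it is physically preferred.

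\appendix
\section{Appendix: proofs of two classical propositions}\label{app}

\begin{proof}[Proof of Proposition \ref{vN}]
Suppose neither range is dense, and choose unit vectors $n_\pm\perp\Ran(A\pm iI)$, so that $A^\dagger n_\pm=\pm in_\pm$. For $v:=n_++n_-$, the number $\ip{v}{A^\dagger v}=2\operatorname{Im}\ip{n_+}{n_-}$ is real. Also $\ip{\overline A\psi}{v}=\ip{\psi}{A^\dagger v}$ for $\psi\in D(\overline A)$. Hence the restriction of $A^\dagger$ to $D(\overline A)+\bC v$ is a symmetric extension of $\overline A$. It is proper: if $v\in D(\overline A)$, then $2in_+=(\overline A+iI)v$ would be orthogonal to $n_+$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{JvN}]
The parallelogram law gives $q(0)=0$, $q(-b)=q(b)$ and $q(2b)=4q(b)$. So
\[
s(b,c):=\tfrac14\big(q(b+c)-q(b-c)\big)
\]
is symmetric, with $s(b,b)=q(b)$ and $s(0,c)=0$. Subtracting the parallelogram laws for the pairs $(b+c,d)$ and $(b-c,d)$ gives
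\[
s(b+d,c)+s(b-d,c)=2s(b,c)=s(2b,c)\,,
\]
where the second equality is the case $d=b$ of the first. Thus $s$ is additive in each argument, hence $\mathbb Q$-bilinear. For rational $t$ we have $0\le q(b+tc)=q(b)+2ts(b,c)+t^2q(c)$, whence
\[
s(b,c)^2\le q(b)q(c)\le\|\psi_b\|^2\|\psi_c\|^2\,.
\]
So $s(b,c)$ depends only on $\psi_b$ and $\psi_c$, and it extends by continuity to a bounded real-bilinear form on $\sH_\omega$. By Riesz' theorem for the real scalar product $\operatorname{Re}\ip{\cdot}{\cdot}$, there is a bounded real-linear $T$ with $s(b,c)=\operatorname{Re}\ip{\psi_b}{T\psi_c}$. The identity $s(ib,ic)=s(b,c)$ says that $T$ commutes with multiplication by $i$, so $T\in\gB(\sH_\omega)$. The symmetry of $s$ gives $T=T^\dagger$, and therefore $q(b)=\ip{\psi_b}{T\psi_b}$. The bounds on $T$ follow by density, and uniqueness by density and polarization.
\end{proof}

\begin{thebibliography}{99}

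\bibitem{AG} N.~I. Akhiezer and I.~M. Glazman, {\em Theory of Linear Operators in Hilbert Space}, Dover, 1993, Vol.~II, Appendix~I.

\bibitem{Choi} M.-D. Choi, A Schwarz inequality for positive linear maps on $C^*$-algebras, {\em Illinois J. Math.} {\bf 18} (1974), 565--574.

\bibitem{DM} N. Drago and V. Moretti, The notion of observable and the moment problem for $*$-algebras and their GNS representations, {\em Lett. Math. Phys.} {\bf 110} (2020); arXiv:1903.07496. Statement numbers refer to the version dated January 29, 2020.

\bibitem{GS} F. Gesztesy and K. Schm\"udgen, Some remarks on the operator $T^*T$, arXiv:1802.05793.

\bibitem{JvN} P. Jordan and J. von Neumann, On inner products in linear, metric spaces, {\em Ann. of Math.} {\bf 36} (1935), 719--723.

\bibitem{KLY} J. Kiukas, P. Lahti and K. Ylinen, Notes on phase space quantization, arXiv:quant-ph/0601009; see also {\em J. Math. Phys.} {\bf 47} (2006), 072104.

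\bibitem{KdM} P. Kruszy\'nski and W.~M. de Muynck, Compatibility of observables represented by positive operator-valued measures, {\em J. Math. Phys.} {\bf 28} (1987), 1761--1763.

\bibitem{LMY} P. Lahti, M. Maczy\'nski and K. Ylinen, The moment operators of phase space observables and their number margins, {\em Rep. Math. Phys.} {\bf 41} (1998), 319--331.

\bibitem{N1} M.~A. Naimark, Self-adjoint extensions of the second kind of a symmetric operator, {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 4} (1940), 53--104.

\bibitem{N2} M.~A. Naimark, Spectral functions of a symmetric operator, {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 4} (1940), 277--318.

\bibitem{vN} J. von Neumann, Allgemeine Eigenwerttheorie Hermitescher Funktionaloperatoren, {\em Math. Ann.} {\bf 102} (1930), 49--131.

\bibitem{Sch} K. Schm\"udgen, {\em Unbounded Self-adjoint Operators on Hilbert Space}, Springer, 2012.

\bibitem{Sz92} F.~H. Szafraniec, Sesquilinear selection of elementary spectral measures and subnormality, in {\em Elementary Operators and Applications} (M. Mathieu, ed.), World Scientific, 1992, 243--248.

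\bibitem{Sz07} F.~H. Szafraniec, Moments from their very truncations, arXiv:0706.4305.

\end{thebibliography}

\end{document}
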